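\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\TW}{{\rm TW}}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1\,\,}}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Wiener density of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact interval, the increments of the KPZ fixed point started from $h_0$ have a density with respect to Brownian motion. We prove that at time one this density is bounded if $\limsup h_0(x)/x^2<3/4$, and unbounded if $\limsup h_0(x)/x^2>3/4$. It lies in every $L^p$ if and only if $(x^2-h_0(x))/|x|^{4/3}\to\infty$. The method is a local comparison of densities, based on two monotonicity properties of Brownian last-passage percolation.
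\end{abstract}

\section{Introduction and results}

Last-passage times look Brownian over short distances, and much work has gone into measuring how close the resemblance is. For the Airy process, H\"agg \cite{Hg} obtained a Brownian local limit from Fredholm determinants. Cator and Pimentel \cite{CP} proved the functional version by trapping the increments of the Hammersley model between those of two equilibrium models. Corwin and Hammond \cite{CH} showed that the increments have a density with respect to Wiener measure. This density was estimated by Calvert, Hammond and Hegde \cite{CHH}, and Dauvergne \cite{D} proved that it is bounded. These results on the density rest on the Brownian Gibbs property, which is special to growth from a single point.

For a general initial profile, the role of the Airy process is played by the KPZ fixed point of Matetski, Quastel and Remenik \cite{MQR}. Local limits were found in \cite{MQR,P}. Hammond \cite{Ha} compared the profile with Brownian bridges on a random number of patches, and conjectured that no patches are needed and that the density lies in every $L^p$. Sarkar and Vir\'ag \cite{SV} proved that the density exists. The strongest estimate we know of is due to Tassopoulos and Sarkar \cite{TS1}: an event of Wiener measure $\eps$ has probability at most $C\exp(-c\log^r(1/\eps))$, for some $r<1$. This does not put the density in any $L^p$ with $p>1$. The same authors proved in \cite{TS2} that the two laws are equivalent.

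Here we determine exactly when the density lies in every $L^p$, and we find the threshold for it to be bounded. Our comparison differs from that of \cite{CP} in that it acts on densities. It says that lowering a path, with its endpoints fixed, cannot decrease its density by more than a factor that is a ratio of two probabilities. An arbitrary path can thus be traded for a simple one below it, and simple paths are controlled by tail estimates.

The rest of the introduction states the three theorems and lists the facts we use. Section 2 develops the comparison. Sections 3, 4 and 5 prove the theorems in order.

\subsection{The KPZ fixed point}

Let $\cL(x,s;y,t)$ be the directed landscape \cite{DOV}, and put
$$\cS(x,y):=\cL(x,0;y,1)\,,\qquad \cR(x,y):=\cS(x,y)+(x-y)^2\,,\qquad \cA(y):=\cS(0,y)\,.$$
Thus $\cA$ is the Airy process minus a parabola. An initial profile is a function $h_0:\R\to\R\cup\{-\infty\}$, bounded above on compact sets and not identically $-\infty$, such that
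$$\omega(x):=x^2-h_0(x)\quad\mbox{satisfies}\quad \omega(x)/|x|\to\infty\ \mbox{ as }|x|\to\infty\,.$$
This is the condition for the KPZ fixed point at time one,
\begin{equation}\label{eq:h}
h(y):=\sup_x\{h_0(x)+\cS(x,y)\}=-y^2+\sup_x\{2xy-\omega(x)+\cR(x,y)\}\,,
\end{equation}
to be finite everywhere \cite{SV}. We refer to the points $x$ as sources. For $I=[a,b]$ with $a<b$, let $\nu_I$ be the law of $h_I:=h|_I-h(a)$. Let $W_I$ be the law of Brownian motion on $I$ started from $0$, with variance $2$ per unit time. Set
$$X_I:=\frac{d\nu_I}{dW_I}\,,\qquad \alpha^*:=\limsup_{|x|\to\infty}\frac{h_0(x)}{x^2}\leq 1\,.$$

\begin{thm}\label{thm:bounded}
If $\alpha^*<3/4$ then $X_I$ is bounded for every $I$. More precisely, for $0\leq\alpha<3/4$ and $d\geq1$ there is $C=C(\alpha,d)$ such that $\nu_I\leq C\,W_I$ whenever
$$I\subset[-d,d]\,,\qquad h_0(x)\leq\alpha x^2+d\ \mbox{ for all }x\,,\qquad \sup_{[-d,d]}h_0\geq-d\,.$$
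\end{thm}

This covers all profiles of at most linear growth, which is the class considered in \cite{Ha,MQR}. In particular it covers $h_0=0$, for which $h$ is a rescaled Airy$_1$ process.

\begin{thm}\label{thm:Lp}
If $\omega(x)/|x|^{4/3}\to\infty$ as $|x|\to\infty$, then $X_I\in L^p(W_I)$ for every $I$ and every $p<\infty$.
\end{thm}

The constant $3/4$ cannot be improved, and the hypothesis of Theorem \ref{thm:Lp} is necessary.

\begin{thm}\label{thm:sharp}
Let $I$ be any interval.
\begin{enumerate}
\item[(i)] If $\alpha^*>3/4$ then $X_I$ is not essentially bounded.
\item[(ii)] If $\liminf_{|x|\to\infty}\omega(x)/|x|^{4/3}<\infty$ then $X_I\notin L^p(W_I)$ for some $p<\infty$. If this lower limit is $0$, then $X_I\notin L^p(W_I)$ for every $p>1$.
\end{enumerate}
\end{thm}

By scaling, the same statements hold at time $t$, with $3/(4t)$ in place of $3/4$ and $\omega(x)=x^2/t-h_0(x)$. So Hammond's conjecture, in the form stated for the fixed point in \cite{TS1}, is true for his class of profiles, even with $p=\infty$, but fails for some profiles that are about to blow up. We do not decide boundedness when $\alpha^*=3/4$. Nor do we claim estimates for Brownian last-passage percolation that are uniform in the scaling parameter, which is the setting of \cite{Ha}.

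\begin{rem}
{\rm The local limit theorem of \cite{CP} follows in a stronger form. Under the hypothesis of Theorem \ref{thm:Lp}, the density of $u\in[-1,1]\mapsto\eps^{-1/2}(h(\eps u)-h(0))$ with respect to two-sided Brownian motion of variance $2$ tends to $1$ in every $L^p$, $p<\infty$, as $\eps\to0$. If $\alpha^*<3/4$ it is also bounded uniformly in $\eps\leq1$. Indeed, up to Brownian scaling it is the conditional expectation of $X_{[-1,1]}$ given the increments on $[-\eps,\eps]$. Reverse martingale convergence and Blumenthal's law then apply.}
\end{rem}

\subsection{Facts about the directed landscape}

The letters $c,C$ denote positive constants that may change from line to line, and $\osc$ is the supremum minus the infimum.

\medskip\noindent{\bf Basic properties} \cite{DOV}. The landscape is continuous, superadditive under concatenation, and independent over disjoint time intervals. The value $\cL(x,s;y,t)$ has the law of $(t-s)^{1/3}\TW-(x-y)^2/(t-s)$, where $\TW$ is the GUE Tracy--Widom variable, and $\log\P(\TW\leq-r)\sim-r^3/12$ \cite{RRV}. The law of $\cR$ is invariant under translations of $\R^2$, under $(x,y)\mapsto(y,x)$ and under $(x,y)\mapsto(-x,-y)$. Moreover,
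\begin{equation}\label{eq:quad}
x\mapsto\cS(x,y')-\cS(x,y)\ \mbox{ is non-decreasing when }y<y'\,,
\end{equation}
and (see Corollary 10.7 in \cite{DOV})
\begin{equation}\label{eq:box}
\P\Big(\max_{[0,1]^2}|\cR|>r\Big)\leq Ce^{-cr^{3/2}}\,.
\end{equation}
Hence $|\cR(x,y)|\leq\zeta\log(2+|x|+|y|)$ for a finite random $\zeta$, and $h$ is continuous. We often sum \eqref{eq:box} over unit squares. For instance, this gives $\P(|h(y)|>r)\leq Ce^{-cr^{3/2}}$ for fixed $y$.

\medskip\noindent{\bf Brownian last-passage percolation.} For independent standard Brownian motions $B_k$, let $B[(s,j)\to(t,k)]$ be the maximum of $\sum_{i=j}^k(B_i(t_i)-B_i(t_{i-1}))$ over $s=t_{j-1}\leq\dots\leq t_k=t$. With $(x,s)_n:=(s+2xn^{-1/3},\lfloor sn\rfloor)$, Theorem 1.5 in \cite{DOV} says that
\begin{equation}\label{eq:DOV}
n^{1/6}B[(x,s)_n\to(y,t)_n]-2(t-s)n^{2/3}-2(y-x)n^{1/3}\ \longrightarrow\ \cL(x,s;y,t)
\end{equation}
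in law, uniformly on compact sets. In particular, by Harris' inequality, decreasing events for $\cS$ are positively correlated.

\medskip\noindent{\bf The Airy process.} Given its values outside an interval, $\cA$ stochastically dominates, on that interval, the Brownian bridge of variance $2$ with the same endpoints \cite{CH}. For $L\geq1$, the density of the increments of $\cA$ on $[0,L]$ is at most $e^{CL^3}$ \cite{D}. Hence, with absolute constants,
\begin{equation}\label{eq:oscA}
\P\big(\osc_{[-L,L]}\cA>z\big)\leq C\exp(CL^3-cz^2/L)\,.
\end{equation}

\medskip\noindent{\bf Large deviations} (Das, Dauvergne and Vir\'ag \cite{DDV}, Theorem 1.1 and Section 1.1). The fields $\cL_N(x,s;y,t):=N^{-1}\cL(x\sqrt N,s;y\sqrt N,t)$ satisfy a large deviation principle with speed $N^{3/2}$, for the topology of uniform convergence on bounded sets. The rate $\cI(e)$ is finite exactly when $e$ has the following form. Take a measure $\mu$ carried by the graphs of countably many paths of finite Dirichlet energy, with density $q$ with respect to time along these graphs, such that $\int\sqrt q\,d\mu<\infty$. Give a path $\pi$ the length $|\pi|:=\mu({\rm graph}\,\pi)-\int\pi'^2$. Then $e(x,s;y,t)$ is the supremum of the lengths of paths from $(x,s)$ to $(y,t)$, and $\cI(e)=\frac43\int\sqrt q\,d\mu$.

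\section{Local comparison and barriers}

Fix $J=[y_-,y_+]$. A {\it barrier} is a function $G:J\to\R\cup\{\infty\}$. It is {\it discrete} if it is infinite outside a finite set. Let $\W$ be the $\sigma$-finite measure on $C(J)$ under which $g(y_-)$ is distributed according to Lebesgue measure and the increments are Brownian with variance $2$. Under $\W$, given the path on a subinterval, its continuations to the left and to the right are independent Brownian motions.

For $x_1\leq\dots\leq x_n$, put $Y_k(t):=\max_{j\leq k}\{x_j+B[(0,j)\to(t,k)]\}$. This is the system of Brownian motions with one-sided reflection started from $(x_1,\dots,x_n)$. A {\it Brownian profile} is a process
$$H(y)=\kappa Y_n(t_0+2\kappa^{-2}y)+c_1y+c_2\,,\qquad y\in J\,,$$
with $\kappa>0$ and $t_0+2\kappa^{-2}y_->0$.

The process $h|_J$ is a limit in law of Brownian profiles. When $h_0$ is finite at only finitely many points $x$, use \eqref{eq:DOV} with $s=-2xn^{-1/3}$, which puts all the starting points on the vertical axis. The weights on that axis may be replaced by their running maxima without changing $Y_n$. For general $h_0$, take finite sets increasing to a dense subset of the graph of $h_0$. The corresponding suprema \eqref{eq:h} converge uniformly on $J$ by Dini's theorem.

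Write $F(G):=\P(H\leq G\mbox{ on }J)$. For a Brownian profile, $F(G)>0$ if $G$ is bounded below, since all the $B_k$ may stay near a steeply decreasing line. Our first lemma is in the spirit of the conditional correlation inequality of van den Berg and Kahn \cite{BK}.

\begin{lem}\label{lem:cond}
Let $H$ be a Brownian profile or $h|_J$. For any barriers $G,G'$,
\begin{equation}\label{eq:super}
F(G)F(G')\leq F(G\wedge G')F(G\vee G')\,.
\end{equation}
If $G\leq G'$ and $U=\{H(y_-)\geq z_-,\,H(y_+)\geq z_+\}$, then
\begin{equation}\label{eq:cond}
\P(U,\,H\leq G)\,F(G')\leq\P(U,\,H\leq G')\,F(G)\,.
\end{equation}
\end{lem}

\begin{pf}
Call a random vector $V$ regular if its law given $V\leq G$ is stochastically increasing in $G$, among those $G$ for which this event has positive probability. Constants are regular, and so are subvectors of regular vectors. Appending the coordinate $V_1\vee V_2$ preserves regularity: it is an increasing function of $V$, and an upper bound on it amounts to lowering $G_1$ and $G_2$.

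Appending $V':=V_1+\xi$, where $\xi$ is an independent Gaussian with density $p$, also preserves regularity. To see this, condition on $V\leq G$ and $V'\leq r$, with $r$ finite; the case $r=\infty$ follows by a limit. Let $G^z$ be $G$ with $G_1$ replaced by $G_1\wedge z$. The conditional density of $Z:=r-\xi$ is proportional to $p(r-z)\P(V\leq G^z)$. For $G\leq G'$, the ratio
$$\P(V\leq G^z)/\P(V\leq G'^z)=\P(V\leq G\mid V\leq G'^z)$$
is non-increasing in $z$, by regularity. Since $p$ is log-concave, $Z$ therefore increases with $(G,r)$ in the likelihood ratio order. Given $Z$, the vector $V$ is conditioned on $V\leq G^Z$, so $V$ increases stochastically with $(G,r)$. Given $V$, the variable $V'$ is a Gaussian centred at $V_1$ and conditioned to be at most $r$, which increases stochastically with $V_1$ and $r$. Hence $(V,V')$ is regular.

If jumps are allowed only on a time grid, the $Y_k$ satisfy $Y_k(t+\eps)=(Y_k(t)+\xi)\vee Y_{k-1}(t+\eps)$, so they form a regular vector. Regularity gives \eqref{eq:cond}. It also gives $\P(V\leq G\mid V\leq G\vee G')\leq\P(V\leq G\mid V\leq G')$, which is \eqref{eq:super}. For discrete barriers both inequalities pass to weak limits: apply them to $G+\eps$, $G'+\eps$, $z_\pm-\eps$, with $\eps\downarrow0$ along continuity points. Any event $\{H\leq G\}$ is a decreasing limit of such events with discrete barriers, and the general case follows.
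\end{pf}

Call a finite positive measure $\mu$ on $C(J)$ {\it determinantal} if there are continuous $\phi,\psi:\R\to\R^n$, with $\phi$ decaying faster than any exponential and $\psi$ of at most exponential growth, such that for all discrete barriers
\begin{equation}\label{eq:det}
\mu(g\leq G)=\det\sM(G)\,,\qquad \sM(G):=\int\phi(g(y_-))\,\psi(g(y_+))^T\,1\{g\leq G\}\,\W(dg)\,.
\end{equation}

\begin{lem}\label{lem:det}
The law of a Brownian profile is determinantal.
\end{lem}

\begin{pf}
Let $f^{[k]}$ be the $k$-fold primitive of $f$ from $-\infty$, or its $|k|$-th derivative if $k<0$. Let $p_t$ be the standard heat kernel. By Proposition 8 of Warren \cite{W}, $(Y_1,\dots,Y_n)$ is a Markov process on $\{x_1\leq\dots\leq x_n\}$ with transition density $\det[p_t^{[i-j]}(x'_j-x_i)]$. For piecewise continuous $f_1,\dots,f_n$ with Gaussian decay, put $D_f(x):=\det[f_i^{[n-j]}(x_j)]$. If the $\chi_j$ are smooth and all their derivatives have polynomial growth, then
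\begin{equation}\label{eq:CB}
\int_{x_1\leq\dots\leq x_n}D_f(x)\det\big[(-\partial)^{n-i}\chi_j(x_i)\big]\,dx=\det\Big[\int f_i\chi_j\Big]\,.
\end{equation}
(Identities of this kind appear in \cite{J}.) To prove it, note that $x_i$ carries the order $n-i$ in both determinants. Integrate by parts once in each of $x_1,\dots,x_{n-1}$, in this order. When $x_i$ goes from order $k$ to $k-1$, its left neighbour has order $k$ and its right neighbour has order $k-1$. So the first determinant vanishes at $x_i=x_{i-1}$, the second vanishes at $x_i=x_{i+1}$, and there are no boundary terms. Repeat with the variables of positive order until all orders are $0$, and use Andr\'eief's identity.

Now $Y(t)$ has density $D_f$ with $f_i=p_t^{[i-n]}(\cdot-x_i)$. Killing on $\{x_n>r\}$ turns $D_f$ into $D_{f1_{(-\infty,r]}}$. Running the process for a time $t$ turns $D_f$ into $D_{p_t*f}$, by \eqref{eq:CB} with $\chi_j(z)=p_t^{[n-j]}(x'_j-z)$. The total mass of $D_f$ is given by \eqref{eq:CB} with $\chi_j(z)=(-z)^{n-j}/(n-j)!$, since the second determinant is then $1$. These three rules give the form \eqref{eq:det} for $Y_n$, with standard Brownian motion in place of $\W$. The affine change of variables defining $H$ makes the variance $2$ and adds a drift. The drift contributes a factor $Ce^{c_1(g(y_+)-g(y_-))/2}$, which is absorbed into $\phi$ and $\psi$.
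\end{pf}

The next lemma is our substitute for the Gibbs property. Its proof combines the cancellation argument of Karlin and McGregor \cite{KM} with the formula for the derivative of an inverse matrix. Quantities of the same type as $\rho/F$ appear in the integrable equations of Quastel and Remenik \cite{QR}. What matters here is their sign.

\begin{lem}\label{lem:ratio}
The law of a Brownian profile has a continuous density $\rho$ with respect to $\W$. If $\hat f\leq f$ are continuous and agree at $y_\pm$, then
\begin{equation}\label{eq:ratio}
\rho(f)\,F(\hat f)\leq\rho(\hat f)\,F(f)\,.
\end{equation}
\end{lem}

\begin{pf}
First let $\mu$ be any determinantal measure. For a continuous or discrete barrier $G$ that is finite at $y_\pm$, put
$$\rho(G):=\psi(G(y_+))^T\,{\rm adj}\,\sM(G)\,\phi(G(y_-))\,,$$
where ${\rm adj}$ is the adjugate. With $D(g_1,\dots,g_n):=\det[\phi_i(g_j(y_-))]\det[\psi_i(g_j(y_+))]$, Andr\'eief's identity gives
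\begin{align*}
\det\sM(G)&=\frac1{n!}\int D(g_1,\dots,g_n)\prod_{j\leq n}1\{g_j\leq G\}\,\W(dg_j)\,,\\
\rho(g)&=\frac1{(n-1)!}\int D(g_1,\dots,g_{n-1},g)\prod_{j<n}1\{g_j\leq g\}\,\W(dg_j)\,.
\end{align*}
In the first integral, consider the path that is highest at $y_-$. If it meets another path, exchange the two after the first meeting. This preserves the measure and the constraints, and changes the sign of $D$. So only configurations with one path strictly above all the others contribute. Since $\max(g_j-g)$ has no atoms under $\W(dg_j)$, we get $\det\sM(G)=\int\rho(g)1\{g\leq G\}\W(dg)$. The events $\{g\leq G\}$ with $G$ discrete form a generating $\pi$-system, so $\mu=\rho\,\W$.

The absence of atoms also shows that $\rho$ is continuous on $C(J)$. Hence $\rho\geq0$ everywhere on $C(J)$. A discrete barrier $G$ is the limit of the continuous barriers $\min_s\{G(s)+k|\cdot-s|\}$ as $k\to\infty$, and so $\rho(G)\geq0$ as well.

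Now let $\mu$ be the law of a Brownian profile, and let $G$ be discrete, with finite values $u,v$ at $y_-,y_+$. Fix $s\in(y_-,y_+)$ and regard $r=G(s)$ as a variable. Let $\phi_s(z)$ be the expectation of $\phi(g(y_-))1\{g\leq G\mbox{ on }[y_-,s)\}$ given $g(s)=z$. Define $\psi_s$ in the same way from $\psi$ and $(s,y_+]$. Then $\sM(G)=\int_{-\infty}^r\phi_s(z)\psi_s(z)^Tdz$, and therefore
$$\frac{d}{dr}\,\frac{\rho(G)}{F(G)}=\frac{d}{dr}\,\psi(v)^T\sM^{-1}\phi(u)=-\big[\psi(v)^T\sM^{-1}\phi_s(r)\big]\big[\psi_s(r)^T\sM^{-1}\phi(u)\big]\,.$$
Restrict $\mu$ to the event $\{g\leq G\mbox{ on }[y_-,s)\}$ and project it onto $C[s,y_+]$. The result is a determinantal measure with data $(\phi_s,\psi)$. The first bracket, multiplied by $\det\sM>0$, is the function $\rho$ of that measure at $G|_{[s,y_+]}$. So the first bracket is non-negative, and by symmetry so is the second. Thus $\rho/F$ is non-increasing in each interior value of $G$. Restrict $f$ and $\hat f$ to a grid containing $y_\pm$, and refine the grid, to obtain \eqref{eq:ratio}.
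\end{pf}

We can now state the comparison for $h$ itself. Write $h_\partial:=(h(y_-),h(y_+))$.

\begin{lem}[Local comparison]\label{lem:LC}
Let $K$ be a compact interval, possibly a point, in the interior of $J$. Let $\gamma\in C(J)$ and $T:=\{g:\|g-\gamma\|_\infty<1\}$. Let $E\subset C(K)$ be an open set of functions that exceed $\gamma+1$ on $K$, and let $O\subset\R^2$ be an open set of pairs with $z_\pm<\gamma(y_\pm)-1$. Suppose that $\min_Kf\leq r\leq\infty$ for all $f\in E$, and put $\theta:=\sup_{y\in K}\P(h(y)\leq r)$. Then
\begin{equation}\label{eq:LC}
\P(h|_K\in E,\,h_\partial\in O)\leq\theta\;\frac{\P(h\leq\gamma+1\mbox{ on }K,\,h_\partial\in\overline O)}{\P(h<\gamma-1\mbox{ on }J)}\;Q\,,
\end{equation}
where $Q:=\W\big(g|_K\in E,\,|g(y_\pm)-\gamma(y_\pm)|<1\big)/\W(T)$.
\end{lem}

\begin{pf}
After clearing the denominator, the probabilities on the left are those of open sets and the ones on the right are those of closed sets. By weak convergence and compactness of $K$, it suffices to treat a Brownian profile.

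Take $f\in C(J)$ with $f|_K\in E$ and $f_\partial\in O$, and take $g\in T$. Then $g<f$ on $K$ and $g>f$ at $y_\pm$. Let $\sigma_-$ and $\sigma_+$ be the meeting points of $f$ and $g$ nearest to $K$ on each side. Exchange the two paths on $[\sigma_-,\sigma_+]$, and call $\hat f$ the resulting path with the endpoints of $f$, and $\hat g$ the other one. By the strong Markov property, applied outwards from $K$, the involution $(f,g)\mapsto(\hat f,\hat g)$ preserves $\W\otimes\W$.

Let $G$ equal $g$ on $[\sigma_-,\sigma_+]$ and $\infty$ elsewhere, so that $\hat f=f\wedge G$. By \eqref{eq:super} and then \eqref{eq:ratio},
$$\rho(f)F(\gamma-1)\leq\rho(f)F(G)\leq\rho(f)\frac{F(\hat f)}{F(f)}F(f\vee G)\leq\rho(\hat f)F(f\vee G)\leq\theta\rho(\hat f)\,.$$
The last step holds because $f\vee G=f$ on $K$. Integrate over $(f,g)$ and change variables. The new pair satisfies $\hat f\leq\gamma+1$ on $K$, $\hat f_\partial\in O$, $\hat g|_K\in E$ and $|\hat g(y_\pm)-\gamma(y_\pm)|<1$, which gives \eqref{eq:LC}.
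\end{pf}

By the Cameron--Martin formula, Jensen's inequality and the small ball estimate for Brownian motion, if $\gamma$ is piecewise linear and $|J|\geq1$ then
\begin{equation}\label{eq:tube}
\W(T)\geq\exp\Big(-C|J|-\frac14\int_J\gamma'^2\Big)\,.
\end{equation}

From here to the end of Section 4 we take $I=[-d,d]$ with $d\geq1$. This loses nothing, because the density on a subinterval is a conditional expectation of $X_I$. We use the following curves. Let $K=[-k,k]\supset I$ and $y_\pm=\pm(k+L_\pm)$ with $L_\pm\geq1$. For $m\leq\ell$, $0<\delta\leq1$ and $\la_\pm\geq0$, put
\begin{equation}\label{eq:gamma}
\gamma:=m\ \mbox{ on }K\,,\qquad\gamma(\pm(k+s)):=m+(\ell-m)\min\{s/\delta,1\}+2\la_\pm s\ \mbox{ for }0\leq s\leq L_\pm\,.
\end{equation}

\begin{lem}\label{lem:Q}
Let $\gamma$ be as in \eqref{eq:gamma}. If every $f\in E$ satisfies $f|_I-f(-d)\in A$ and $|f(\pm k)-u_\pm|<1$, then
$$Q\leq W_I(A)\exp\Big(C|J|+\frac{(\ell-m)^2}{2\delta}+\Xi_-+\Xi_+\Big)\,,$$
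where
$$\Xi_\pm:=\la_\pm(u_\pm-m+2)-\frac{(u_\pm-\ell)^2}{4L_\pm}+\frac{|u_\pm-\ell|}{L_\pm}\,.$$
\end{lem}

\begin{pf}
We have $\W(g|_K\in E)\leq2W_I(A)$. On each side of $K$, dropping the subscripts, the Brownian increment must then lie within $2$ of $z:=2\la L+\ell-u$. This has probability at most
$$2\exp\Big(-\frac{z^2}{4L}+\frac{|z|}{L}\Big)\leq2\exp\Big(-\la^2L+\la(u-\ell+2)-\frac{(u-\ell)^2}{4L}+\frac{|u-\ell|}L\Big)\,.$$
Each side contributes $(\ell-m)^2/(4\delta)+\la(\ell-m)+\la^2L$ to $\frac14\int\gamma'^2$. Now use \eqref{eq:tube}.
\end{pf}

It remains to choose the level $m$ when $h$ has a deep dip. Put $d_i:=d+1-1/i$, and let $i(h)$ be the least $i\geq2$ such that $h>-2^i$ on $[-d_i,d_i]$.

\begin{lem}\label{lem:main}
Assume that $\omega(x)\geq|x|^{4/3}-C$, and fix $\ell\geq0$ with $\P(h(0)\leq\ell)\geq1/2$. For each $i\geq2$, with $M:=2^i$, there are $k,\delta,m$ satisfying $d\leq k<k+\delta\leq d_i$ and $-CM\leq m\leq-M-2$ for which the following holds. Let $L_\pm,\la_\pm$ be such that the curve \eqref{eq:gamma} satisfies
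\begin{equation}\label{eq:env}
\P\big(h\leq\gamma-2\mbox{ on }J\setminus[-k-\delta,k+\delta]\big)\geq1/2\,.
\end{equation}
Let $z_\pm\in\R\cup\{-\infty\}$ and $U:=\{h(y_-)\geq z_-,\,h(y_+)\geq z_+\}$. Then for every open $A$ and all $u_\pm$,
\begin{multline*}
\P\big(h_I\in A,\ i(h)=i,\ |h(\pm k)-u_\pm|<1,\ z_\pm<h(y_\pm)<\gamma(y_\pm)-1\big)\\
\leq C\,W_I(A)\,\P(U,\,h(0)\leq\ell)\exp\big(-cM^3+C|J|+\Xi_-+\Xi_+\big)\,.
\end{multline*}
The constants depend only on $d$, $\ell$, the lower bound on $\omega$, and bounds on $|x_0|$ and $-h_0(x_0)$ for one source $x_0$.
\end{lem}

\begin{pf}
We begin with a rough lower bound. The maximizer of $\cS$ on $[0,1]^2$ is independent of the landscape outside the time interval $[0,1]$. So superadditivity gives, with $\tau=1/30$,
$$\P\big(\cL(0,-\tau;0,1+\tau)\leq-3r\big)\leq\P\Big(\max_{[0,1]^2}\cS\leq-r\Big)+2\P\big(\tau^{1/3}\TW-1/\tau\leq-r\big)\,.$$
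As $r\to\infty$, the last term is negligible compared with the left side, since $27/(1+2\tau)<1/\tau$. Hence $\P(\max_{[0,1]^2}\cR\leq-r)\geq e^{-Cr^3}$ for $r\geq1$. For $|y|\leq d+1$ we have $h(y)\leq\sup_x\{C-\frac12|x|^{4/3}+\cR(x,y)\}$. Use the bound just proved on the $O(r^{3/4})$ unit squares with $|x|\leq Cr^{3/4}$, and \eqref{eq:box} on the remaining ones. Harris' inequality gives
\begin{equation}\label{eq:low}
\P\big(h\leq-r\mbox{ on }[-d-1,d+1]\big)\geq\exp(-Cr^{15/4})\,,\qquad r\geq1\,.
\end{equation}

Let $n:=\lceil M^{7/8}\rceil$ and $\delta:=(d_i-d_{i-1})/n$. For $0\leq j\leq n$ put
$$k_j:=d_{i-1}+j\delta\,,\qquad m_j:=-M-2-3j\,,\qquad P_j:=\P\big(h\leq m_j+1\mbox{ on }[-k_j,k_j]\big)\,.$$
By \eqref{eq:low}, $P_0/P_n\leq\exp(CM^{15/4})$. So $P_j/P_{j+1}\leq\exp(CM^{23/8})$ for some $j<n$. Take $k=k_j$ and $m=m_j$, and note that $(\ell-m)^2/\delta\leq Ci^2M^{23/8}$.

If $i(h)=i$ then $h>-M>m+1$ on $K$. If moreover $i>2$, then $\min_Kh<1-M/2$, by the minimality of $i(h)$. Let $E$ be the open set defined by these conditions and those of Lemma \ref{lem:Q}, and apply Lemma \ref{lem:LC} with $O=\prod_\pm(z_\pm,\gamma(y_\pm)-1)$. Since $h(y)\geq h_0(x_0)+\cS(x_0,y)$, we have $\theta\leq Ce^{-cM^3}$. By \eqref{eq:super} and \eqref{eq:env}, the denominator in \eqref{eq:LC} is at least $P_{j+1}/2$. By \eqref{eq:cond}, with $G=m+1$ on $K$ and $G'=\ell$ at the origin, the numerator is at most $2P_j\,\P(U,\,h(0)\leq\ell)$. Lemma \ref{lem:Q} completes the proof, because $i^2M^{23/8}=o(M^3)$.
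\end{pf}

\section{Proof of Theorem \ref{thm:bounded}}

Throughout this section $h_0$ satisfies the bounds in Theorem \ref{thm:bounded}, and the constants are uniform over such $h_0$. Put $\beta_0:=\alpha/(1-\alpha)$, so that $\beta_0<3$. We have $\alpha x^2-(x-y)^2=\beta_0y^2-(1-\alpha)(x-y/(1-\alpha))^2$, and \eqref{eq:box} gives
\begin{equation}\label{eq:upper}
\P\big(h(y)\geq\beta_0y^2+w\big)\leq Ce^{-cw^{3/2}}\,,\qquad y\in\R,\ w\geq0\,.
\end{equation}
We also need a sharp estimate, which says that two peaks separated by a valley must be paid for separately.

\begin{lem}\label{lem:two}
For all $R,\eta,\ell>0$ there is $C$ such that, whenever $N\geq1$, $0\leq\pm y_\pm\leq R\sqrt N$ and $0\leq w_\pm\leq RN$,
$$\P\big(h(0)\leq\ell,\ (h(y_\pm)-\beta_0y_\pm^2)^+\geq w_\pm\big)\leq C\exp\Big(\eta N^{3/2}-\tfrac43\big(w_-^{3/2}+w_+^{3/2}\big)\Big)\,.$$
\end{lem}

\begin{pf}
For large $R'$, the sources with $|x|>R'\sqrt N$ give only negative values in \eqref{eq:h} at $y_\pm$, except with probability $C\exp(-cR'^3N^{3/2})$. Choose $R'$ so that this is smaller than the asserted bound. Define the continuous functionals
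$$\Phi_\pm(e):=\max_{|x|\leq R',\ 0\leq\pm y\leq R}\Big(\min\{\alpha x^2,-e(x,0;0,1)\}+e(x,0;y,1)-\beta_0y^2\Big)^+\,.$$
If $h(0)\leq\ell$ then $h_0(x)\leq\min\{\alpha x^2+d,\,\ell-\cS(x,0)\}$ for all $x$. So, outside the exceptional event, the event in the lemma implies $N\Phi_\pm(\cL_N)\geq w_\pm-d-\ell$. We apply the large deviation upper bound to the closed sets $\{\Phi_-\geq a_-,\,\Phi_+\geq a_+\}$, with $(a_-,a_+)$ in a fine finite grid. It then suffices to prove that
\begin{equation}\label{eq:rate}
\cI(e)\geq\tfrac43\big(\Phi_-(e)^{3/2}+\Phi_+(e)^{3/2}\big)\,.
\end{equation}

Let $e$ have finite rate, with measure $\mu$, and let $\pi$ be a path from $(x,0)$ to $(y,1)$ with $y\geq0$. If $\pi>0$ throughout, then
$$\alpha x^2+|\pi|-\beta_0y^2\leq\mu({\rm graph}\,\pi)\,.$$
Otherwise let $s$ be the last zero of $\pi$. Following $\pi$ up to time $s$ and then staying at $0$ shows that $e(x,0;0,1)\geq|\pi|_{[0,s]}|$. Hence
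$$-e(x,0;0,1)+|\pi|\leq\mu({\rm graph}\,\pi|_{(s,1]})\,.$$
In both cases the bound is the mass of a single graph in the open right half-plane. By Jensen's inequality, a graph of mass $w$ and duration at most $1$ contributes at least $w^{3/2}$ to $\int\sqrt q\,d\mu$. So the right half-plane contributes at least $\Phi_+(e)^{3/2}$. Likewise the left half-plane contributes at least $\Phi_-(e)^{3/2}$, and \eqref{eq:rate} follows.
\end{pf}

A path of height $u$ at the edge of $K$ will be continued over a distance of order $\sqrt u$. This choice of scale is suggested by the tangent method, as used in \cite{GH,D}.

\begin{pf}[Proof of Theorem \ref{thm:bounded}]
Fix $\beta\in(\beta_0,3)$. By the logarithmic bound on $\cR$, there is $\ell>0$ such that
\begin{equation}\label{eq:parab}
\P\big(h(y)\leq\ell-2+\beta\big((|y|-d-1)^+\big)^2\mbox{ for all }y\big)\geq1/2\,.
\end{equation}
Put $\kappa:=(3-\beta)/(4\sqrt3)$, and choose $\eps,\eta>0$ with $2\eps^{3/2}+2\eta=\kappa/2$. Let $A$ be open.

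Fix $i\geq2$, and take $M,k,\delta,m$ from Lemma \ref{lem:main}. If $i(h)=i$, then $|h(\pm k)-u_\pm|<1$ for some integers $u_\pm\geq-M$. Fix these too, and put
$$N:=\max\{u_-,u_+,M^{3/2}\}\,,\qquad v_\pm:=\max\{u_\pm,\eps N\}\,,\qquad L_\pm:=1+\sqrt{v_\pm/12}\,.$$
Thus $|u_\pm|\leq N$, $|m|\leq CN^{2/3}$, and $L_\pm$ is of order $\sqrt N$.

We decompose once more, according to the least integers $j_\pm\geq0$ such that
$$h(y_\pm)<\ell-1+\beta L_\pm^2+2j_\pm L_\pm\,.$$
For given $j_\pm$ take $\la_\pm:=\beta L_\pm/2+j_\pm$. The right side above is then $\gamma(y_\pm)-1$. Also $\gamma(\pm(k+s))\geq\ell+\beta s^2$ for $\delta\leq s\leq L_\pm$, so \eqref{eq:parab} implies \eqref{eq:env}. In Lemma \ref{lem:main} take $z_\pm=-\infty$ if $j_\pm=0$, and $z_\pm=\gamma(y_\pm)-2-2L_\pm$ otherwise. Since $\beta_0y_\pm^2\leq\beta L_\pm^2+C$, on $U$ we have
$$(h(y_\pm)-\beta_0y_\pm^2)^+\geq w_\pm:=(2j_\pm-C)^+L_\pm\,.$$
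Therefore
\begin{equation}\label{eq:sum}
\P\big(h_I\in A,\ i(h)=i,\ |h(\pm k)-u_\pm|<1\big)\leq CW_I(A)e^{-cM^3}\sum_{j_-,j_+}\P(U,\,h(0)\leq\ell)\,e^{C\sqrt N+\Xi_-+\Xi_+}\,.
\end{equation}
Dropping the subscripts, either $u=v$, or $v=\eps N$ and $v^2/(4L)\leq(\eps N)^{3/2}$. In both cases
\begin{equation}\label{eq:Xi}
\Xi\leq\frac{\beta Lv}2-\frac{v^2}{4L}+jv+(\eps N)^{3/2}+C(j+\sqrt N)N^{2/3}\,.
\end{equation}

Consider first the terms with $j^*:=\max j_\pm>R\sqrt N$, where $R\geq1$. By \eqref{eq:upper} and \eqref{eq:Xi}, each is at most $C\exp(Cj^*N-c(j^*\sqrt N)^{3/2})$, with constants independent of $R$. Since $(j^*\sqrt N)^{3/2}\geq\sqrt R\,j^*N$, we can fix $R$ so that these terms add up to at most $Ce^{-N^{3/2}}$.

For the $O(N)$ remaining terms we use Lemma \ref{lem:two}. Here $w^{3/2}\geq(2jL)^{3/2}-O(N)$, and
$$\sup_{j\geq0}\Big\{jv-\tfrac43(2jL)^{3/2}\Big\}=\frac23\Big(\frac v{4L}\Big)^3\,.$$
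With our choice of $L$,
$$\frac{\beta Lv}2-\frac{v^2}{4L}+\frac23\Big(\frac v{4L}\Big)^3=\sqrt{12}\,\Big(\frac\beta{24}-\frac14+\frac18\Big)v^{3/2}+O(N)=-\kappa v^{3/2}+O(N)\,.$$
This is the step that requires $\beta<3$, that is, $\alpha<3/4$. Absorbing the errors of order $N^{7/6}$ into a second $\eta N^{3/2}$, we find that these terms add up to at most
$$C\exp\Big(-\kappa\big(v_-^{3/2}+v_+^{3/2}\big)+\frac\kappa2N^{3/2}\Big)\,.$$
Either one of $v_\pm$ equals $N$, or $N^{3/2}=M^{9/4}$. So the sum in \eqref{eq:sum} is at most $C\exp(\kappa M^{9/4}-\kappa N^{3/2}/2)$. As $N\geq|u_\pm|$, summing \eqref{eq:sum} over $u_\pm$ and $i$ gives
$$\nu_I(A)\leq CW_I(A)\sum_{i\geq2}\exp\big(-c\,2^{3i}+\kappa\,2^{9i/4}\big)\leq CW_I(A)\,.$$
By outer regularity this extends from open sets to Borel sets.
\end{pf}

\section{Proof of Theorem \ref{thm:Lp}}

Assume that $\omega(x)/|x|^{4/3}\to\infty$. The first lemma is the comparison of increments of \cite{CP}, with two distant sources in the role of the two equilibrium models.

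\begin{lem}\label{lem:osc}
There is an absolute constant $c>0$ such that, for every $L\geq1$ and $z\geq0$,
$$\P\big(\osc_{[-L,L]}h>z\big)\leq C_L\exp(-cz^2/L)\,.$$
\end{lem}

\begin{pf}
Put $x^*:=z/(8L)$. Compare the sources $|x|>x^*$ with one fixed source, using \eqref{eq:h} and \eqref{eq:box}. The probability that they affect $h$ on $[-L,L]$ is at most $C_L\exp(-c\inf_{|x|\geq x^*-1}\omega(x)^{3/2})$ for large $z$. By hypothesis this decays faster than any Gaussian in $z$. If they do not affect it, then by \eqref{eq:quad} the increments of $h$ lie between those of $\cS(-x^*,\cdot)$ and $\cS(x^*,\cdot)$. Up to additive constants, these processes have the laws of $\cA(y)\mp2x^*y$. The linear term has oscillation $z/2$, and \eqref{eq:oscA} applies to $\cA$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:Lp}]
Fix $L\geq d+1$, and $\ell_0\geq0$ with $\P(h\leq\ell_0-2\mbox{ on }[-2L,2L])\geq1/2$. Let $A$ be open, with $W_I(A)=e^{-\Lambda^2}$ and $\Lambda$ large depending on $L$. By Lemma \ref{lem:osc}, there is $C_1$ independent of $L$ such that, outside an event of probability $C_LW_I(A)$,
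\begin{equation}\label{eq:good}
\osc_{[-d-1,d+1]}h\leq C_1\Lambda\,,\qquad\osc_{[-2L,2L]}h\leq C_1\sqrt L\,\Lambda\,,\qquad|h(0)|\leq\Lambda^2\,.
\end{equation}
In \eqref{eq:gamma} take $L_\pm=L$ and $\la_\pm=\la:=C_1\Lambda/\sqrt L$, so that $\gamma(y_\pm)=\ell+2C_1\sqrt L\,\Lambda$. If \eqref{eq:good} holds and $\min_Ih\leq\ell+2$, then $h(y_\pm)<\gamma(y_\pm)-1$, and the integers $u_\pm$ nearest to $h(\pm k)$ are at most $\ell+3+C_1\Lambda$. For such $u_\pm$,
\begin{equation}\label{eq:Xi2}
\Xi_\pm\leq C_1^2\Lambda^2/\sqrt L+\la(\ell-m+5)+1\,.
\end{equation}

On the event $\min_Ih\leq\ell_0+2$, apply Lemma \ref{lem:main} with $\ell=\ell_0$ and $z_\pm=-\infty$. The middle terms in \eqref{eq:Xi2} are at most $C_L\Lambda M$, and $C_L\Lambda M\leq cM^3/4+C_L'\Lambda^{3/2}$. After summing over $i$ and over $u_\pm\geq-M$, the probability that $h_I\in A$ and \eqref{eq:good} hold on this event is at most
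\begin{equation}\label{eq:case}
C_LW_I(A)\exp\big(2C_1^2\Lambda^2/\sqrt L+C_L\Lambda^{3/2}\big)\,.
\end{equation}

Otherwise $\ell+1<\min_Ih\leq\ell+2$ for some $\ell\in\{\ell_0+1,\ell_0+2,\dots\}$. Apply Lemmas \ref{lem:LC} and \ref{lem:Q} directly, with $K=I$, $m=\ell$, $\delta=1$ and $r=\infty$. The denominator in \eqref{eq:LC} is at least $1/2$. By \eqref{eq:good}, the number of possible triples $(\ell,u_-,u_+)$ is polynomial in $\Lambda$. So \eqref{eq:Xi2} gives the bound \eqref{eq:case} again.

We have shown that $\nu_I(A)\leq C_LW_I(A)^{1-\eps}$, with $\eps=3C_1^2/\sqrt L$, for open sets of small measure. Hence it holds for all Borel sets. Taking $A=\{X_I>s\}$ yields $W_I(X_I>s)\leq(C_L/s)^{1/\eps}$. Since $L$ is arbitrary, the theorem follows.
\end{pf}

\section{Proof of Theorem \ref{thm:sharp}}

Now $I=[a,b]$, and $A_r:=\{g:g(b)-g(a)\geq r\}$. Replacing $h_0(x)$ by $h_0(-x)$ and $I$ by $-I$ does not change the norms of $X_I$. So we may assume that any sequence of sources we select tends to $+\infty$. The local comparison shows that a large increment which is cheap on a long interval is also cheap on $I$.

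\begin{lem}\label{lem:transfer}
Let $\eta\in(0,1)$. Suppose there is a sequence of triples $(L,\Delta,z)$, with $L\geq b-a+1$, $z\geq0$ and $\Delta/L\to\infty$, such that $\P(h\leq z-2\mbox{ on }[b-L,b])\geq1/2$ and
\begin{equation}\label{eq:cheap}
\P\big(h(b)\geq\Delta+\max\{h(b-L),z\}\big)\geq\exp\Big(-(1-\eta)\frac{\Delta^2}{4L}\Big)\,.
\end{equation}
Then $X_I$ is not essentially bounded. If $L$ is constant along the sequence, then $X_I\notin L^p$ for some $p<\infty$.
\end{lem}

\begin{pf}
Let $J=[b-L,b]$. The probability that $h(b)>\Delta^2$ is at most $Ce^{-c\Delta^3}$, which is negligible in \eqref{eq:cheap}. By the pigeonhole principle there are integers $z_-\geq z$ and $z_+$, with $\Gamma:=z_+-z_-\geq\Delta-2$, such that the set $O:=(-\infty,z_--1)\times(z_+-3,z_+-1)$ satisfies
$$\P(h_\partial\in O)\geq c\Delta^{-4}\exp\big(-(1-\eta)\Delta^2/(4L)\big)\,.$$
Let $\gamma$ equal $z_-$ on $[b-L,a]$ and rise linearly to $z_+$ on $I$. Apply Lemma \ref{lem:LC} with $K=\{a\}$ and $E=(z_-+1,\infty)$. We have
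$$\P\big(h(a)\leq z_-+1,\,h_\partial\in\overline O\big)\leq\nu_I(A_{\Gamma-4})\,,\qquad Q\leq2\exp\Big(CL+\frac{\Gamma^2}{4(b-a)}-\frac{(\Gamma-2)^2}{4L}\Big)\,,$$
the second bound by \eqref{eq:tube}. Splitting according to whether $h(a)\in E$, we get $\P(h_\partial\in O)\leq(1+2Q)\,\nu_I(A_{\Gamma-4})$. Now $W_I(A_{\Gamma-4})\leq\exp(-(\Gamma-4)^2/(4(b-a)))$ and $\Gamma/L\to\infty$. So, far enough along the sequence,
$$\frac{\nu_I(A_{\Gamma-4})}{W_I(A_{\Gamma-4})}\geq\exp\Big(\frac{\eta\Gamma^2}{4L}-C(\Gamma+L)\Big)\geq\exp\Big(\frac{\eta\Gamma^2}{8L}\Big)\,.$$
This tends to infinity. If $L$ is constant it is at least a fixed negative power of $W_I(A_{\Gamma-4})$, and H\"older's inequality excludes $X_I\in L^p$ for large $p$.
\end{pf}

The next lemma produces large increments from one distant source.

\begin{lem}\label{lem:source}
Let $b-a+|b|+1\leq L\leq x$, and let $V$ be large, with $\max\{Lx,\omega(x)\}\leq V\leq x^2/4$. Suppose that $\P(h\leq V-2\mbox{ on }[b-L,b])\geq3/4$. Then for $y\in[b-L,b)$, with absolute constants,
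$$\P\Big(h(y)>V,\ h(b)-h(y)\geq\frac{x(b-y)}2\Big)\geq\frac12e^{-CV^{3/2}}-C\exp\Big(CL^3-\frac{c\,x^2(b-y)^2}L\Big)\,.$$
\end{lem}

\begin{pf}
With probability at least $1/2$, the sources outside $(x-\sqrt V,x+\sqrt V)$ give values at most $V$ at $y$, and $\cR(x\pm\sqrt V,y)\geq-V$. Condition on $\cS(\cdot,y)$ outside that interval. Then $\cS(x,y)$ dominates a Gaussian variable with variance $\sqrt V$ and mean at least $-(x-y)^2-2V$. So $\cR(x,y)>10V$ with conditional probability at least $e^{-CV^{3/2}}$. Since $|y|\leq2L$, in that case
$$h(y)>2xy-y^2-\omega(x)+10V\geq V\,.$$
The value $h(y)$ then comes from sources to the right of $x-\sqrt V\geq x/2$. By \eqref{eq:quad}, $h(b)-h(y)\geq\cS(x/2,b)-\cS(x/2,y)$. The right side has the law of $x(b-y)+\cA(b)-\cA(y)$, and \eqref{eq:oscA} finishes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:sharp}]
Take $y=b-L$ in Lemma \ref{lem:source}. Its conclusion implies \eqref{eq:cheap}, with $\Delta=xL/2$, $z=V$ and $\eta=1/2$, provided that
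\begin{equation}\label{eq:c0}
x/L\to\infty\quad\mbox{ and }\quad V^{3/2}\leq c_0Lx^2\,,
\end{equation}
where $c_0$ is a small absolute constant. Note that \eqref{eq:c0} forces $V\leq x^2/4$ eventually.

\smallskip\noindent{\it Part (ii).} If $\omega(x)\leq\kappa x^{4/3}$ along a sequence $x\to\infty$, take $V=\kappa x^{4/3}$ and a large constant $L\geq\kappa^{3/2}/c_0$. Then Lemmas \ref{lem:source} and \ref{lem:transfer} apply. If the lower limit is $0$, use Lemma \ref{lem:source} with $L$ fixed, $y=a$ and $V=\max\{Lx,\omega(x)\}=o(x^{4/3})$. The set $A_{x(b-a)/2}$ then has $\nu_I$-measure at least $e^{-o(x^2)}$ and Wiener measure at most $e^{-cx^2}$. This excludes every $p>1$.

\smallskip\noindent{\it Part (i), when $\alpha^*=1$.} Take $x_j\to\infty$ with $\omega(x_j)\leq\eps_jx_j^2$, where $\eps_j\downarrow0$, and put $L:=\eps_jx_j+\sqrt{x_j}$. Then
$$\Omega:=\sup_{x'}\{5L|x'|-\omega(x')\}\geq4Lx_j\,.$$
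Let $x$ attain this supremum to within $1$. Since $\omega$ is bounded below, for large $j$ we have
$$\Omega\leq5L|x|+C\,,\qquad|x|\geq x_j/2\,,\qquad\omega(x)\leq5L|x|\,.$$
By \eqref{eq:h}, if $\zeta\leq L$ then $h\leq\Omega+\zeta\log(2+2L)$ on $[-2L,2L]$. So, after passing to a subsequence and reflecting if necessary, Lemma \ref{lem:source} applies with $V=6L|x|$. Since $L=o(|x|)$, \eqref{eq:c0} holds, and Lemma \ref{lem:transfer} applies.

\smallskip\noindent{\it Part (i), when $3/4<\alpha^*<1$.} Put $\xi:=(\alpha^*)^{-1/2}$, so that $1<\xi<2/\sqrt3$. There is a sequence $N\to\infty$ with $h_0(\xi\sqrt N)=(1+o(1))N$. Fix $\beta>\alpha^*/(1-\alpha^*)$, let $l>0$ be small, and put $\kappa:=1-\beta l^2$. Let $\varphi$ be the least concave function on $[0,1]$ with
$$\varphi(\tau)\geq\sqrt{\kappa\tau}\,,\qquad\varphi(0)=l\,,\qquad\varphi(1)=\xi+l\,.$$
It equals $\sqrt{\kappa\tau}$ on an interval $[\tau_0,\tau_1]$ and follows the tangent lines outside it. Here
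$$\tau_0=4l^2/\kappa\,,\qquad\tfrac12\sqrt\kappa\,\big(\tau_1^{1/2}+\tau_1^{-1/2}\big)=\xi+l\,.$$
Since $\xi<2/\sqrt3$, we can fix $l$ so small that $\tau_0<1/3<\tau_1$.

The path $\pi(t):=\varphi(1-t)-l$ goes from $(\xi,0)$ to $(0,1)$. Let $e$ correspond to the measure on its graph with density $q=\pi'^2$. Integrating over the three pieces of $\varphi$,
\begin{equation}\label{eq:cost}
\cI(e)=\frac43\int_0^1|\varphi'|^3=\frac{\kappa^2}{12l}+\Big(\frac{\kappa^2}{6l}-\frac{\kappa^{3/2}}{3\tau_1^{1/2}}\Big)+\frac{\kappa^{3/2}(1-\tau_1)}{6\tau_1^{3/2}}=\frac{\kappa^2}{4l}+\frac{\kappa^{3/2}(1-3\tau_1)}{6\tau_1^{3/2}}<\frac{\kappa^2}{4l}\,.
\end{equation}
Every piece of $\pi$ has length zero. If a path to $(-l,1)$ last meets $\pi$ at time $1-\tau$, then its final piece has length at most $-\varphi(\tau)^2/\tau\leq-\kappa$, and this piece can be replaced by the rest of $\pi$. Therefore
\begin{equation}\label{eq:e}
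e(\xi,0;0,1)\geq0\,,\qquad e(x,0;-l,1)\leq\max\big\{-(x+l)^2,\ e(x,0;0,1)-\kappa\big\}\,.
\end{equation}

Put $L:=l\sqrt N$ and $z:=\beta L^2$. By the choice of $\beta$ and the logarithmic bound on $\cR$, we have $\P(h\leq z-2\mbox{ on }[b-L,b])\to1$. The sources with $|x|>R\sqrt N$ give only negative values at $b-L$, except with probability $C\exp(-cR^3N^{3/2})$. Fix $R$ large and $\eps>0$ small. By the large deviation lower bound, with probability at least $\exp(-(\cI(e)+o(1))N^{3/2})$ this exception does not occur and $\cL_N$ is within $\eps$ of $e$ on a bounded set containing all the points used below. On this event, \eqref{eq:e} and the continuity of $e$ give, for large $N$,
$$h(b)\geq(1-2\eps)N=z+(\kappa-2\eps)N\,,\qquad h(b-L)\leq\max\big\{z+2\eps N,\ h(b)-(\kappa-4\eps)N\big\}\,.$$
Thus $h(b)\geq\Delta+\max\{h(b-L),z\}$ with $\Delta:=(\kappa-4\eps)N$. Since $\Delta^2/(4L)=N^{3/2}(\kappa-4\eps)^2/(4l)$, the strict inequality \eqref{eq:cost} yields \eqref{eq:cheap} for small $\eps$ and $\eta$. Lemma \ref{lem:transfer} completes the proof.
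\end{pf}

\end{document}
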